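\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\hB}{\hat{\mathcal{B}}}
\newcommand{\hF}{\hat{\mathcal{F}}}
\newcommand{\hQ}{\hat{\mathcal{Q}}}
\newcommand{\p}{\partial}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}

\begin{document}

\title[Semisimple Poisson pencils are unobstructed: a short proof]
{A short proof that deformations of semisimple Poisson pencils of
hydrodynamic type are unobstructed}
\author{Claude}
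\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the vanishing theorem of Carlet, Posthuma and
Shadrin for the cohomology of a semisimple Poisson pencil of hydrodynamic
type, and hence of the fact that every infinitesimal deformation of such a
pencil extends to all orders. We expand the cochains at the points where the
parameter of the pencil equals a canonical coordinate. One exact sequence and
two explicit homotopies then replace the three nested spectral sequences of
the original argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Poisson pencils with hydrodynamic limit}

Many integrable systems of evolutionary PDEs for functions
$u^1(x),\dots,u^n(x)$, the KdV equation among them, are Hamiltonian with
respect to two compatible Poisson brackets of the form
\begin{equation}\label{eq:brackets}
\begin{split}
\{u^k(x),u^l(y)\}_a={}&g^{kl}_a(u)\,\delta'(x-y)
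+\sum_m\Gamma^{kl}_{m,a}(u)\,u^m_x\,\delta(x-y)\\
&+\sum_{r\geq1}\epsilon^r\sum_{s=0}^{r+1}A^{kl}_{r,s;a}\,\delta^{(s)}(x-y),
\qquad a=1,2.
\end{split}
\end{equation}
Here $A^{kl}_{r,s;a}$ is a differential polynomial of degree $r+1-s$, the
degree being the number of $x$-derivatives. At $\epsilon=0$ one obtains a
Poisson pencil of hydrodynamic type: the $g_a$ are flat contravariant metrics
and the $\Gamma_a$ are their contravariant Christoffel symbols.

The limiting pencil is called \emph{semisimple} when the roots of
$\det(g_2-\lambda g_1)$ are pairwise distinct and non-constant. The roots then
serve as coordinates, the \emph{canonical coordinates}, and in them both
metrics are diagonal~\cite{Fer,DLZ}. Our standing assumption is therefore that
\begin{equation}\label{eq:metrics}
g_1^{kl}=f^k(u)\,\delta_{kl},\qquad g_2^{kl}=u^kf^k(u)\,\delta_{kl}
\end{equation}
on an open set $U\subset\R^n$ on which the smooth functions $f^k$ and the
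differences $u^k-u^l$, $k\neq l$, have no zeros. The topology of $U$ plays no
role.

\subsection{The extension problem}

A pair of compatible Poisson brackets~\eqref{eq:brackets} is a
\emph{deformation} of its limit at $\epsilon=0$. If the brackets are given,
and are Poisson and compatible, only modulo $\epsilon^3$, one speaks of an
\emph{infinitesimal deformation}. Dubrovin, Liu and Zhang~\cite{LZ05,DLZ}
showed that infinitesimal deformations are classified, up to Miura
transformations, by $n$ functions of one variable, the central invariants, and
that these functions determine a deformation up to equivalence. It was
conjectured in~\cite{LZ05} that every choice of central invariants occurs.
This is the content of the following theorem.

\begin{theorem}[Carlet--Posthuma--Shadrin~\cite{CPS}]\label{thm:ext}
Every infinitesimal deformation of a semisimple Poisson pencil of hydrodynamic
type extends to a deformation to all orders in $\epsilon$.
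\end{theorem}

Liu and Zhang~\cite{LZ13} proved this for the dispersionless KdV pencil, and
reduced the general case to the study of a complex
$(\hA[\lambda],D_\lambda)$. For $n=1$ the cohomology of this complex was
computed in~\cite{CPSkdv,CPSscalar}. For general $n$, the authors
of~\cite{CPS} proved that it vanishes outside an explicit finite set of
bi-degrees (Theorem~\ref{thm:van} below). Their argument runs through three
spectral sequences, each built on a page of the preceding one, and requires
long explicit formulas for the induced differentials. Carlet, Kramer and
Shadrin~\cite[\S3]{CKS} gave a streamlined version, the simplest proof known
to us. It keeps the nested spectral sequences and still relies on those
formulas. The paper~\cite{CKS} also determines further cohomology groups,
which we do not consider.

The purpose of this note is to give a shorter proof of the vanishing theorem,
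in the same range of bi-degrees as in~\cite{CPS}, and of
Theorem~\ref{thm:ext}.

\subsection{Method of proof and plan of the paper}

The metric $g_2-\lambda g_1$ degenerates on the $n$ disjoint hypersurfaces
$\lambda=u^i$. We embed $\hA[\lambda]$ in the direct sum of its completions
along them. On the quotient all the functions $u^i-\lambda$ are invertible,
so the homotopy of the Poincar\'e lemma applies. On the $i$-th completion we
choose weights for which the pencil, to leading order, is the bracket
$z\delta'+\frac12z_x\delta$ in the variable $z=u^i-\lambda$ plus a constant
bracket in the other variables. Here too a single homotopy suffices. Only
leading terms are ever computed, and the full formula for $D_\lambda$ is never
written out.

The embedding and the weights are, to our knowledge, new in this problem. The
other ingredients are not. The passage from local functionals to
$\hA[\lambda]$ and the reduction of the degree in $\lambda$ in
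\S\ref{sec:functionals} follow Liu and Zhang~\cite{LZ13}; see
also~\cite{Bar}. The filtration in Proposition~\ref{prop:generic} is the first
filtration of~\cite{CPS}. The contraction $\p/\p\theta^1$ and the eigenvalues
it produces appear in~\cite{CPSkdv,CPSscalar}, and the same eigenvalues govern
the last step of~\cite{CPS}. Behind them is the classical argument that
reduces Gelfand--Fuks cohomology to weight zero~\cite[\S1.5]{Fuks}. Finally,
comparing a module with its completions is a standard device in commutative
algebra, and treating a degeneracy locus separately from its complement is
familiar in finite-dimensional Poisson cohomology; see for
example~\cite{Roy}.

Section~\ref{sec:formalism} sets up the formalism, states the vanishing
theorem and deduces Theorem~\ref{thm:ext} from it. Section~\ref{sec:proof}
proves the vanishing theorem. The only results used without proof are the
basic identities of the variational Schouten bracket, stated in
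\S\ref{sec:defs}.

\subsection{Conventions}

There is no summation over repeated indices. We write $\p_k=\p/\p u^k$,
$u^{k,0}=u^k$ and $\theta_k^0=\theta_k$. Derivatives with respect to odd
variables act from the left.

\section{Theta formalism and the vanishing theorem}\label{sec:formalism}

\subsection{Basic definitions}\label{sec:defs}

Let $\hA$ be the supercommutative algebra of polynomials, with coefficients in
$C^\infty(U)$, in the even variables $u^{k,s}$, $s\geq1$, and the odd variables
$\theta_k^s$, $s\geq0$, where $k=1,\dots,n$. We call these the \emph{jet
variables}. A monomial has \emph{bi-degree} $(p,d)$ if it has $p$ odd factors
and the indices $s$ of all its factors add up to $d$. There are finitely many
monomials of each bi-degree, and $\hA^p_d$ denotes their span over
$C^\infty(U)$. Put
\[
\p=\sum_{k}\sum_{s\geq0}\Big(u^{k,s+1}\pd{u^{k,s}}
+\theta_k^{s+1}\pd{\theta_k^s}\Big),\qquad \hF=\hA/\p\hA,
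\]
and let $\int\colon\hA\to\hF$ be the projection. The variational derivatives
\[
\frac{\delta}{\delta u^k}=\sum_{s\geq0}(-\p)^s\pd{u^{k,s}},\qquad
\frac{\delta}{\delta\theta_k}=\sum_{s\geq0}(-\p)^s\pd{\theta_k^s}
\]
vanish on $\p\hA$. A bivector $P\in\hF^2$ defines an odd derivation of $\hA$
commuting with $\p$,
\begin{equation}\label{eq:DP}
D_P=\sum_k\sum_{s\geq0}\Big(
\p^s\Big(\frac{\delta P}{\delta\theta_k}\Big)\pd{u^{k,s}}
+\p^s\Big(\frac{\delta P}{\delta u^k}\Big)\pd{\theta_k^s}\Big).
\end{equation}

The space $\hF$ carries the Schouten bracket
$\hF^p_d\times\hF^{q}_{e}\to\hF^{p+q-1}_{d+e}$. We use the following of its
properties~\cite{LZ11}, \cite[\S\S2--3]{LZ13}. For $P,P'\in\hF^2$ and
$a\in\hA$,
\[
[P,P']=[P',P],\qquad [P,[P,P]]=0,\qquad
[P,{\textstyle\int}a]={\textstyle\int}D_Pa,\qquad
D_P^2=0\ \text{ if }\ [P,P]=0.
\]
A skew-symmetric bracket
$\{u^k(x),u^l(y)\}=\sum_sB^{kl}_s\delta^{(s)}(x-y)$ corresponds to the
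bivector $P=\frac12\int\sum_{k,l,s}B_s^{kl}\theta_k\theta_l^s$, and it is
Poisson if and only if $[P,P]=0$.

\subsection{The complex of a semisimple pencil}

Let $P_1,P_2\in\hF^2_1$ be the bivectors of the metrics~\eqref{eq:metrics} and
let $P_\lambda=P_2-\lambda P_1$, so that $[P_\lambda,P_\lambda]=0$. A diagonal
contravariant metric with entries $g^k$ has Christoffel symbols
\[
\Gamma^{kl}_m=\frac12\Big(\p_mg^k\,\delta_{kl}
+g^k\frac{\p_kg^l}{g^l}\,\delta_{lm}
-g^l\frac{\p_lg^k}{g^k}\,\delta_{km}\Big).
\]
For both our metrics $\p_kg^l/g^l=\p_kf^l/f^l$ when $k\neq l$. Hence $P_1$ and
$P_\lambda$ are given by
\begin{equation}\label{eq:P}
P=\frac12\int\Big(\sum_kg^k\theta_k\theta_k^1
+\sum_{k\neq l}\frac{\p_kf^l}{f^l}\,(g^k\theta_k)\,(u^{l,1}\theta_l)\Big),
\end{equation}
with $g^k=f^k$ for $P_1$ and $g^k=(u^k-\lambda)f^k$ for $P_\lambda$.

We write $D_1,D_2,D_\lambda$ for the derivations~\eqref{eq:DP} of
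$P_1,P_2,P_\lambda$, and $d_1,d_2,d_\lambda$ for the operators they induce on
the quotient by the image of $\p$. All are differentials of bi-degree $(1,1)$.
The operators $D_\lambda=D_2-\lambda D_1$ and $d_\lambda=d_2-\lambda d_1$ act
on $\hA[\lambda]$ and $\hF[\lambda]$, where $\lambda$ has bi-degree $(0,0)$.

\subsection{The vanishing theorem}

\begin{theorem}\label{thm:van}
\textup{(a)} The group $H^p_d(\hA[\lambda],D_\lambda)$ is zero unless
\begin{equation}\label{eq:range1}
0\leq d\leq n\quad\text{and}\quad d\leq p\leq d+n,
\end{equation}
or
\begin{equation}\label{eq:range2}
d\in\{n+1,n+2\}\quad\text{and}\quad d\leq p\leq d+n-1.
\end{equation}
\textup{(b)} The group $H^p_d(\hA,D_1)$ is zero unless~\eqref{eq:range1}
holds.
\end{theorem}

Part (a) is the main theorem of~\cite[\S2.3]{CPS}. Part (b) is a form of the
triviality theorem for a single bracket~\cite{Get,DZ,DMS}; it comes out of the
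same proof. In particular, both groups vanish for $d>p$.

\subsection{Consequences for local polyvector fields}\label{sec:functionals}

\begin{lemma}\label{lem:descent}
If $H^p_d(\hA[\lambda],D_\lambda)$ and $H^{p+1}_d(\hA[\lambda],D_\lambda)$
vanish, then so does $H^p_d(\hF[\lambda],d_\lambda)$. The same holds for
$(\hA,D_1)$ and $(\hF,d_1)$.
\end{lemma}

\begin{proof}
The map $\p$ is injective on elements of positive degree in the odd variables.
Indeed, if $s$ is the largest index such that some $\theta_k^s$ occurs in $b$,
then $\p(\p b)/\p\theta_k^{s+1}=\p b/\p\theta_k^s\neq0$.

Let $D$ be $D_\lambda$ or $D_1$, and let $\int a$ be a cocycle of bi-degree
$(p,d)$. Then $Da=\p b$ with $b$ of bi-degree $(p+1,d)$. From $\p Db=0$ we get
$Db=0$, so $b=Dc$. Now $a-\p c$ is a $D$-cocycle of bi-degree $(p,d)$, hence a
coboundary. So is its image $\int a$.
\end{proof}

\begin{corollary}\label{cor:degree}
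Let $d\geq p+2$ and $m\geq1$. Every $d_\lambda$-cocycle
$a\in\hF^p_d[\lambda]$ of degree at most $m$ in $\lambda$ equals $d_\lambda b$
for some $b\in\hF^{p-1}_{d-1}[\lambda]$ of degree at most $m-1$ in $\lambda$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:van} and Lemma~\ref{lem:descent}, the groups
$H^p_d(\hF[\lambda],d_\lambda)$ and $H^{p-1}_{d-1}(\hF,d_1)$ vanish. So
$a=d_\lambda b$ for some $b$. Suppose that the leading term of $b$ is
$\lambda^rb_r$ with $r\geq m$. The coefficient of $\lambda^{r+1}$ in
$a=d_\lambda b$ gives $d_1b_r=0$, so $b_r=d_1c$. Then
$b+d_\lambda(\lambda^{r-1}c)$ is a primitive of $a$ of degree less than $r$.
Repeat until the degree is less than $m$.
\end{proof}

\begin{remark}
The bihamiltonian cohomology of $\hF$ is
$BH=(\Ker d_1\cap\Ker d_2)/\im d_1d_2$. Let $a\in\hF^p_d$, $d\geq p+2$, be
killed by $d_1$ and $d_2$. The case $m=1$ of the corollary gives $a=d_2b$ with
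$d_1b=0$, and then $b=d_1c$. Hence $BH^p_d=0$ for $d\geq p+2$; in particular
$BH^2_{\geq4}=0$ and $BH^3_{\geq5}=0$. The vanishing of $BH^p_d$ in the other
bi-degrees listed in~\cite[\S2.4]{CPS} follows, as it does there, from
Theorem~\ref{thm:van}(a), Lemma~\ref{lem:descent} and the isomorphism
$BH^p_d\cong H^p_d(\hF[\lambda],d_\lambda)$, proved for $d\geq2$ and $U$ a ball
in~\cite[Lemma~4.4]{LZ13}. We do not need it.
\end{remark}

\subsection{Extension of deformations}

In terms of bivectors, a pencil~\eqref{eq:brackets} is a formal sum
\[
\Pi=P_\lambda+\Pi_1+\Pi_2+\cdots,\qquad \Pi_r\in\hF^2_{r+1}[\lambda],
\]
where $\Pi_r$, the coefficient of $\epsilon^r$, has degree at most one in
$\lambda$. It is a deformation when $[\Pi,\Pi]=0$. The sum
$P_\lambda+\Pi_1+\Pi_2$ is an infinitesimal deformation when its bracket with
itself has no component of degree $d<5$.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
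Let $r\geq3$ and suppose that $\Pi=P_\lambda+\Pi_1+\dots+\Pi_{r-1}$ is such
that $[\Pi,\Pi]$ has no component of degree $d<r+2$. For $r=3$ this is the
hypothesis. Let $\Omega\in\hF^3_{r+2}[\lambda]$ be the component of degree
$r+2$. It is at most quadratic in $\lambda$, and the lowest component of the
identity $[\Pi,[\Pi,\Pi]]=0$ is $d_\lambda\Omega=0$.

Since $r+2\geq5$, Corollary~\ref{cor:degree} with $m=2$ provides
$\Pi_r\in\hF^2_{r+1}[\lambda]$, of degree at most one in $\lambda$, such that
$2d_\lambda\Pi_r=-\Omega$. Adding $\Pi_r$ to $\Pi$ changes $[\Pi,\Pi]$ by
$2d_\lambda\Pi_r$ and by terms of degree at least $r+3$. This establishes the
assumption for $r+1$, and the theorem follows by induction.
\end{proof}

\section{Completions and homotopies}\label{sec:proof}

This section contains the proof of Theorem~\ref{thm:van}.

\subsection{The homotopy argument}

We use the following standard observation twice. Let $(C,D)$ be a bigraded
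complex with $D$ of bi-degree $(1,1)$. Suppose that each $C^p_d$ is the direct
product of subspaces indexed by a \emph{weight} $w=0,1,2,\dots$. The symbol
$O(w)$ stands for any element with no component of weight less than $w$. We
say that $D$ has \emph{leading part} $\Delta$ if $\Delta$ preserves the weight
and $D-\Delta$ takes $O(w)$ to $O(w+1)$ for all $w$.

\begin{lemma}\label{lem:homotopy}
Let $D$ have leading part $\Delta$, and let $h$ be a weight-preserving
operator of bi-degree $(-1,-1)$ such that $E=\Delta h+h\Delta$ is
diagonalizable on each weight component. If $0$ is not an eigenvalue of $E$ in
bi-degree $(p,d)$, then $H^p_d(C,D)=0$.
\end{lemma}

\begin{proof}
From $D^2=0$ we get $\Delta^2=0$, so $E$ commutes with $\Delta$. Let
$a\in C^p_d$ be a cocycle with $a=O(w)$. Its component of weight $w$ is killed
by $\Delta$. Write this component as a finite sum of eigenvectors $a_\mu$ of
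$E$ with distinct eigenvalues $\mu\neq0$. Each $a_\mu$ is killed by $\Delta$,
so $a_\mu=\mu^{-1}\Delta ha_\mu$. Therefore $b_w=\sum_\mu\mu^{-1}ha_\mu$ has
weight $w$ and $a-Db_w=O(w+1)$. Iterating, we obtain
$a=D(b_w+b_{w+1}+\cdots)$.
\end{proof}

\subsection{Completion at $\lambda=u^i$}

Put $z_i=u^i-\lambda$ and
\[
R=C^\infty(U)[\lambda],\qquad R_i=C^\infty(U)[[z_i]],\qquad
Q=(R_1\oplus\dots\oplus R_n)/R,
\]
where $R$ is embedded in each $R_i$ by the substitution $\lambda=u^i-z_i$. The
elements of $\hA[\lambda]$ are the polynomials in the jet variables with
coefficients in $R$. Let $\hB_i$ and $\hQ$ be the spaces of such polynomials
with coefficients in $R_i$ and in $Q$.

The derivatives $\p_k$, taken at fixed $\lambda$, extend to $R_i$ term by
term, with $\p_kz_i=\delta_{ki}$, and they descend to $Q$. So
formula~\eqref{eq:DP} defines $D_\lambda$ on $\hB_i$ and on $\hQ$. As
$D_\lambda$ lowers the order in $z_i$ by at most one, the identity
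$D_\lambda^2=0$ passes from $\hA[\lambda]$ to $\hB_i$. We obtain an exact
sequence of complexes
\begin{equation}\label{eq:ses}
0\longrightarrow\hA[\lambda]\longrightarrow\bigoplus_{i=1}^n\hB_i
\longrightarrow\hQ\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:invertible}
For every $j$, multiplication by $z_j$ is bijective on $Q$.
\end{lemma}

\begin{proof}
For $i\neq j$ the element $z_j=(u^j-u^i)+z_i$ is invertible in $R_i$. Given
$(r_1,\dots,r_n)\in\bigoplus_iR_i$, subtract from every entry the constant
term of $r_j$, which lies in $C^\infty(U)\subset R$. The class in $Q$ does not
change, and all entries become divisible by $z_j$. This proves surjectivity.

Suppose that $z_jr_i=r$ for all $i$, with $r\in R$. The equation for $i=j$
shows that $r$ vanishes at $\lambda=u^j$, so $r=z_jr'$ with $r'\in R$. Since
$z_j$ is not a zero divisor in any $R_i$, we have $r_i=r'$ for all $i$. This
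proves injectivity.
\end{proof}

\subsection{The nondegenerate complexes}

\begin{proposition}\label{prop:generic}
The cohomology of $(\hQ,D_\lambda)$ and that of $(\hA,D_1)$ vanish unless
$0\leq d\leq n$ and $d\leq p\leq d+n$.
\end{proposition}

\begin{proof}
In both cases the differential is $D_P$ with $P$ as in~\eqref{eq:P}, and
multiplication by $g^k$ is invertible on the coefficients; for $\hQ$ this is
Lemma~\ref{lem:invertible}. Give weight $1$ to every jet variable and weight
$0$ to the coefficients. The two sums in~\eqref{eq:P} have weights $2$ and
$3$, and $\p$ does not lower the weight. So for $s\geq0$
\[
\p^s\frac{\delta P}{\delta\theta_k}=g^k\theta_k^{s+1}+O(2),\qquad
\p^s\frac{\delta P}{\delta u^k}=O(2).
\]
By~\eqref{eq:DP} the leading part of $D_P$ is the operator $\Delta$ below, and
we define $h$ accordingly:
\[
\Delta=\sum_k\sum_{s\geq1}g^k\theta_k^{s+1}\pd{u^{k,s}},\qquad
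h=\sum_k\sum_{s\geq1}(g^k)^{-1}u^{k,s}\pd{\theta_k^{s+1}}.
\]
Then $\Delta h+h\Delta$ multiplies a monomial by its degree in the variables
$u^{k,s},\theta_k^{s+1}$, $s\geq1$. Its kernel consists of the polynomials in
$\theta_1^0,\dots,\theta_n^0,\theta_1^1,\dots,\theta_n^1$. Their bi-degrees
satisfy $0\leq d\leq n$ and $0\leq p-d\leq n$. Now apply
Lemma~\ref{lem:homotopy}.
\end{proof}

\subsection{The completed complexes}

\begin{proposition}\label{prop:local}
The cohomology of $(\hB_i,D_\lambda)$ vanishes unless $0\leq d\leq n+2$ and
$d\leq p\leq d+n-1$.
\end{proposition}

\begin{proof}
Fix $i$, and let $j$ always denote an index different from $i$. Write
$z=z^{(0)}=z_i$ and $z^{(s)}=\p^sz=u^{i,s}$ for $s\geq1$. Put
$c_j=(u^j-u^i)f^j$, an invertible element of $C^\infty(U)$.

\emph{The weights.} Give weight $0$ to $C^\infty(U)$, and give the generators
of $\hB_i$ the weights
\[
w(z^{(s)})=2,\qquad w(\theta_i^s)=0,\qquad
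w(u^{j,s+1})=w(\theta_j^s)=1\qquad(s\geq0).
\]
Each bi-degree of $\hB_i$ is the direct product of its weight components. The
derivation $\p$ does not lower the weight. Its weight-preserving part
$\bar\p$ is the $C^\infty(U)$-linear derivation that increases the index $s$
of each generator by one. The operators $\delta/\delta\theta_i$ and
$\delta/\delta u^i$ lower the weight by at most $0$ and $2$ respectively,
while $\delta/\delta\theta_j$ and $\delta/\delta u^j$ lower it by at most $1$.

\emph{The leading part.} We have $g^i=zf^i$ and $g^j=c_j+zf^j$. Thus
$g^k\theta_k=O(1)$ for every $k$, and $u^{l,1}\theta_l$ has weight $2$ for
every $l$. The whole second sum in~\eqref{eq:P} is therefore $O(3)$, and
\[
P_\lambda=\frac12\int\Big(f^iz\,\theta_i\theta_i^1
+\sum_jc_j\,\theta_j\theta_j^1+O(3)\Big).
\]
Taking variational derivatives, we find
\begin{align*}
D_\lambda z=D_\lambda u^i
&=f^i\big(z\theta_i^1+\tfrac12z^{(1)}\theta_i\big)+O(3),&
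D_\lambda\theta_i&=\tfrac12f^i\theta_i\theta_i^1+O(1),\\
D_\lambda u^j&=c_j\theta_j^1+O(2),&
D_\lambda\theta_j&=O(2).
\end{align*}
In particular $D_\lambda\varphi=\sum_k\p_k\varphi\,D_\lambda u^k=O(1)$ for
$\varphi\in C^\infty(U)$. Since $D_\lambda$ is a derivation commuting with
$\p$, it has a leading part $\Delta$, namely the $C^\infty(U)$-linear odd
derivation given on the generators by
\begin{equation}\label{eq:Delta}
\begin{aligned}
\Delta z^{(s)}&=f^i\,\bar\p^s\big(z\theta_i^1+\tfrac12z^{(1)}\theta_i\big),
&\qquad\Delta\theta_i^s&=\tfrac12f^i\,\bar\p^s(\theta_i\theta_i^1),\\
\Delta u^{j,s+1}&=c_j\theta_j^{s+2},
&\Delta\theta_j^s&=0,
\end{aligned}
\end{equation}
for $s\geq0$.

\emph{The homotopy.} The odd derivation
\[
h=\frac{2}{f^i}\pd{\theta_i^1}
+\sum_j\sum_{s\geq1}\frac{2}{c_j}\,u^{j,s}\pd{\theta_j^{s+1}}
\]
preserves the weight and has bi-degree $(-1,-1)$. The anticommutator
$E=\Delta h+h\Delta$ is an even $C^\infty(U)$-linear derivation, so it is
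enough to compute it on the generators. By the Leibniz rule, the terms of
$\Delta z^{(s)}$ and of $\Delta\theta_i^s$ that contain $\theta_i^1$ are,
respectively,
\[
f^i\Big(1+\frac s2\Big)\theta_i^1z^{(s)}\qquad\text{and}\qquad
\frac{f^i}2\big(\theta_i^s\theta_i^1+s\,\theta_i^1\theta_i^s\big)
=f^i\,\frac{s-1}2\,\theta_i^1\theta_i^s.
\]
Hence every generator is an eigenvector of $E$:
\begin{gather*}
Ez^{(s)}=(s+2)z^{(s)},\qquad E\theta_i^s=(s-1)\theta_i^s\qquad(s\geq0),\\
Eu^{j,s}=2u^{j,s},\qquad E\theta_j^{s+1}=2\theta_j^{s+1}\qquad(s\geq1),\\
E\theta_j^0=E\theta_j^1=0.
\end{gather*}
So $E$ multiplies each monomial by the sum of the eigenvalues of its factors.

The only negative eigenvalue among the generators is $-1$. It belongs to
$\theta_i^0$, which occurs at most once in a monomial. The only generator with
eigenvalue $1$ is $\theta_i^2$. Therefore the monomials killed by $E$ are
those of the form $m$ or $\theta_i^0\theta_i^2\,m$, where $m$ is a monomial in
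the $n$ variables $\theta_k^1$ and the $n-1$ variables $\theta_j^0$. Their
bi-degrees satisfy $0\leq d\leq n+2$ and $0\leq p-d\leq n-1$. Now apply
Lemma~\ref{lem:homotopy}.
\end{proof}

\begin{remark}
Up to the factor $f^i$, the first line of~\eqref{eq:Delta} is the
Chevalley--Eilenberg differential of the Lie algebra of formal vector fields
on the line, with coefficients in functions of the jet of a quadratic
differential $z\,dx^2$. The operator $\p/\p\theta_i^1$ is the contraction with
$x\,d/dx$, and the formula for $E$ is Cartan's formula. This explains the
eigenvalues, but is not used in the proof.
\end{remark}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
Part (b) is contained in Proposition~\ref{prop:generic}. For part (a), the
sequence~\eqref{eq:ses} gives exact sequences
\[
H^{p-1}_{d-1}(\hQ)\longrightarrow H^p_d(\hA[\lambda])
\longrightarrow\bigoplus_{i=1}^nH^p_d(\hB_i).
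\]
By Propositions~\ref{prop:generic} and~\ref{prop:local}, the middle group can
be non-zero only if
\[
1\leq d\leq n+1,\quad d\leq p\leq d+n,\qquad\text{or}\qquad
0\leq d\leq n+2,\quad d\leq p\leq d+n-1.
\]
All these bi-degrees satisfy~\eqref{eq:range1} or~\eqref{eq:range2}, with the
one exception $(p,d)=(2n+1,n+1)$. But $\hA^{2n+1}_{n+1}=0$: among $2n+1$
distinct variables $\theta_k^s$, at most $n$ have $s=0$ and at most $n$ have
$s=1$, so their product has degree $d\geq n+2$.
\end{proof}

\end{document}
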